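\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leg}{\Lambda}
\newcommand{\tb}{\mathit{tb}}
\newcommand{\xistd}{\xi_{\mathrm{std}}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[The isotopy problem for Lagrangian cobordisms]{The isotopy problem for
Lagrangian cobordisms is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether two decomposable Lagrangian
cobordisms between Legendrian knots in the standard contact $\R^3$ are
Lagrangian isotopic, even when they are known to be smoothly isotopic. Without
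this promise, the problem is undecidable for cobordisms into any smoothly
nontrivial Legendrian knot. We also show that the existence of a Lagrangian
concordance in the complement of a fixed decomposable cobordism is undecidable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Leg_-$ and $\Leg_+$ be Legendrian links in $(\R^3,\xistd)$, where $\xistd$
is the kernel of $\alpha=dz-y\,dx$. Two basic problems in contact and symplectic
geometry are to tell whether there is an exact Lagrangian cobordism from
$\Leg_-$ to $\Leg_+$ in the symplectization
\[
  W=(\R_t\times\R^3,\ d\lambda),\qquad \lambda=e^t\alpha,
\]
and, when there are several, to tell which of them are the same.

Both problems are usually attacked with invariants that can be computed. For the
first, Chantraine \cite{Cha10} shows that the Thurston--Bennequin and rotation
numbers give obstructions, and finer ones come from Legendrian contact homology
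\cite{EHK16}. In knot Floer homology, Baldwin, Lidman, and Wong \cite{BLW22}
obtain obstructions from the GRID invariants, and Jubeir, Petkova, Schwartz,
Winkeler, and Wong \cite{JPSWW} refine these to a sequence of computable
obstructions, one for each page of a spectral sequence. For the second problem,
Ekholm, Honda, and K\'alm\'an \cite{EHK16} distinguish fillings by the maps they
induce, and Casals and Gao \cite{CG22} use Legendrian loops and sheaves to find
links with infinitely many fillings.

Much of this work concerns \emph{decomposable} cobordisms. Such a cobordism is
given by a \emph{movie}: a finite sequence of fronts related by Legendrian
isotopies, pinches, and births. Not every exact cobordism is of this kind
\cite{DG24,Gol26}, but the decomposable ones form a category with a purely
combinatorial description. Dynnikov and Prasolov \cite{DP23} show that
Legendrian knots, the basic objects of this category, can be compared by an
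algorithm. In this article we show that the morphisms cannot.

\subsection{The isotopy problem}

All isotopies of cobordisms will be fixed outside a compact set. Thus
Hamiltonian isotopic cobordisms are isotopic through exact cobordisms, hence
Lagrangian isotopic, hence smoothly isotopic. Throughout, $H$ is a finitely
presented group with unsolvable word problem, which exists by the theorem of
Novikov and Boone \cite{Nov55,Boo59}.

\begin{theorem}\label{thm:main}
Let $\Leg_-$ be the Legendrian unknot with $\tb=-3$ and $r=0$. There exist a
Legendrian knot $\Leg_+$, and an algorithm that turns each word $u$ in the
generators of $H$ into movies of two decomposable cobordisms $L^+_u$ and $L^-_u$
from $\Leg_-$ to $\Leg_+$, such that
\begin{itemize}
\item $L^+_u$ and $L^-_u$ are smoothly isotopic;
\item if $u=1$ in $H$, then they are Hamiltonian isotopic; and
\item if $u\neq1$ in $H$, then they are not Lagrangian isotopic.
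\end{itemize}
In particular, Hamiltonian, exact, and Lagrangian isotopy are all undecidable
for smoothly isotopic decomposable cobordisms from $\Leg_-$ to $\Leg_+$.
\end{theorem}

It follows that no hierarchy of computable invariants can classify these
cobordisms, even within their smooth isotopy classes.

\begin{corollary}\label{cor:invariants}
Suppose that an algorithm assigns to each $n\geq1$ and each movie an integer
$I_n$ that depends only on the Hamiltonian isotopy class of the cobordism. Then
there are infinitely many words $u$ such that $L^+_u$ and $L^-_u$ are not
Lagrangian isotopic, but $I_n(L^+_u)=I_n(L^-_u)$ for all $n$.
\end{corollary}

\subsection{Other ends}

If we do not insist that the cobordisms be smoothly isotopic, then
undecidability occurs for every nontrivial knot; for example, for the trefoil
with maximal Thurston--Bennequin number. Write $S_\pm$ for the two Legendrian
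stabilizations.

\begin{theorem}\label{thm:every}
Let $\Leg$ be a Legendrian knot that is not smoothly unknotted. For every
sufficiently large $g$, there is a decomposable cobordism $L$ of genus $g$ from
$(S_+S_-)^g\Leg$ to $\Leg$ such that no algorithm decides whether a given
decomposable cobordism with the same ends is isotopic to $L$. This holds for
each of Hamiltonian, exact, Lagrangian, and smooth isotopy.
\end{theorem}

Nor does undecidability depend on having a stabilized end.

\begin{theorem}\label{thm:fillable}
Let $\Leg_-$ be the two-component unlink whose components have $\tb=-1$. There
is a connected decomposable cobordism $L$ from $\Leg_-$ to a Legendrian knot
$\Leg_+$ for which the conclusion of Theorem~\ref{thm:every} holds. Both ends
have exact Lagrangian fillings, and so neither is a stabilization.
\end{theorem}

\subsection{Existence}

The same construction applies to a relative form of the existence problem.

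\begin{theorem}\label{thm:existence}
There exist a decomposable cobordism $L\subset W$, and a Legendrian knot $\eta$
disjoint from its positive end, with the following property. No algorithm
decides, given a Legendrian knot $\eta'$ disjoint from the negative end of $L$,
whether there is an exact Lagrangian concordance from $\eta'$ to $\eta$ that is
disjoint from $L$.
\end{theorem}

\begin{remark}
We do not settle the absolute existence problem in $W$, in which only the ends
are prescribed. The proof of Theorem~\ref{thm:existence} cannot do so: the knots
$\eta'$ that it uses differ by Legendrian loops of the negative end of $L$, so
the concordance always exists if $L$ is allowed to change. Note also that the
obstruction in Theorem~\ref{thm:main} is a formal one. We do not know whether
the isotopy problem is undecidable within a formal isotopy class.
\end{remark}

\subsection{Strategy and antecedents}

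Our cobordisms contain a thin tube, swept out by a small Legendrian unknot as it
travels around a loop $w$. We show that the tube can be straightened by a
Hamiltonian isotopy whenever $w$ is null-homotopic in the complement of the rest
of the cobordism. This is a Lagrangian counterpart of part of Boyle's
classification of $1$-handles attached to smooth surfaces \cite{Boy88}.
Smoothly, the tubes along $w$ and $w^{-1}$ are the same. We tell them apart by
comparing the Maslov class with the peripheral structure of the complement.

The use of Legendrian loops to modify Lagrangian surfaces comes from
\cite{Kal05,CG22}. Undecidability for knotted surfaces and their groups is
studied by Gonz\'alez-Acu\~na, Gordon, and Simon \cite{GGS10}; the smooth part
of Theorem~\ref{thm:every} is in the spirit of their work. In symplectic
geometry, Seidel \cite{Sei08} and McLean \cite{McL11} prove undecidability
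theorems for Liouville and contact manifolds of high dimension, and Manolescu
and Rozenblyum \cite{MR26} do so for abstract semifree DGAs. We are not aware of
earlier results of this kind for Lagrangian surfaces in $W$.

\subsection{Organization}

In Section~\ref{sec:prelim}, we review the elementary cobordisms and the
fundamental groups of their complements. In Section~\ref{sec:tubes}, we
construct the tubes and prove the isotopy statements. In
Section~\ref{sec:groups}, we find the groups that we need. The theorems are
proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lagrangian cobordisms}

Links and cobordisms are oriented. A \emph{Lagrangian cobordism} from $\Leg_-$
to $\Leg_+$ is a properly embedded Lagrangian surface $L\subset W$ that agrees,
outside a compact set, with $\R\times\Leg_-$ for $t\ll0$ and with
$\R\times\Leg_+$ for $t\gg0$. It is \emph{exact} if $\lambda|_L=df$ with $f$
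constant on each of the two ends. We call it \emph{normalized} if $f$ can be
taken to vanish on both ends.

A \emph{normalized isotopy} is an isotopy through normalized cobordisms. Such an
isotopy is induced by a compactly supported Hamiltonian isotopy of $W$. Indeed,
if $v_s$ is its velocity and $f_s$ are the primitives, then
$\iota_{v_s}d\lambda$ restricts to the differential of the compactly supported
function $\partial_sf_s-\lambda(v_s)$, which we may extend to $W$.

Translation in $t$ preserves normalized cobordisms. Their concatenation is
therefore well defined up to normalized isotopy. A normalized isotopy of one
factor gives one of the concatenation, once the other factors have been
translated far enough away. We always realize a movie by the normalized
elementary cobordisms described below, together with the standard disks for
births.

We write $\mu\in H^1(L;\Z)$ for the Maslov class. It is preserved by Lagrangian
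isotopy, it takes even values, and its value on a Legendrian knot in a
cylindrical part of $L$ is $\pm2r$.

\subsection{Traces of Legendrian isotopies}

We use the following standard construction; see \cite{EG98,Cha10}. Let $K_s$,
for $s\in[0,1]$, be a Legendrian isotopy in an open set $V\subset\R^3$. Choose
functions $h_s$, compactly supported in $V$, with $h_s=\alpha(\partial_sK_s)$
along $K_s$. They generate a contact isotopy $\varphi_s$ with
$\varphi_s(K_0)=K_s$. Choose functions $\chi_s\colon\R\to[0,1]$ that are $0$ for
$t\ll0$ and $1$ for $t\gg0$, uniformly in $s$. Let $\Phi$ be the time-one flow
of the Hamiltonian $\chi_s(t)e^th_s$. The \emph{trace} of the isotopy is
$\Phi(\R\times K_0)$.

\begin{lemma}\label{lem:trace}
The trace is a normalized cobordism from $K_0$ to $K_1$ in $\R\times V$. Up to
normalized isotopy in $\R\times V$, it depends only on the homotopy class of the
path $K_s$ of Legendrians in $V$, and the trace of a composite path is the
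concatenation of the traces.
\end{lemma}

\begin{proof}
The Hamiltonian vector field $X_s$ has bounded $\partial_t$-component. Hence
$\Phi$ is defined, is the identity for $t\ll0$, and is the lift of $\varphi_1$
for $t\gg0$. By Cartan's formula,
$\mathcal{L}_{X_s}\lambda=d(\chi_s'(t)e^th_s)$. So $\Phi^*\lambda-\lambda$ has a
primitive that vanishes for $|t|\gg0$. Since $\lambda$ vanishes on
$\R\times K_0$, the trace is normalized.

The choices of $h_s$ and $\chi_s$ form convex sets, and can be made smoothly
along a homotopy of paths. This proves independence. For a composite path, take
the cutoff for the second part to lie far above the cutoff for the first.
\end{proof}

\subsection{Surgery along arcs}

Let $\Leg$ be a Legendrian link, and take finitely many disjoint embedded arcs
that meet $\Leg$ exactly at their endpoints. We recall four facts about ambient
Legendrian surgery \cite{Dim16,BST15,EHK16}.

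\begin{enumerate}
\item[(S1)] After a $C^0$-small perturbation the arcs are Legendrian, and there
is a decomposable \emph{surgery cobordism} from $\Leg$ to a link $\Leg'$. One
pushes a cusp along each arc and then pinches. Smoothly, this attaches a band
along each arc. The bands can be made to respect orientations, by choosing the
side from which each arc leaves $\Leg$. Away from any given neighborhood of the
arcs, the cobordism is the cylinder over $\Leg$. It is normalized, since each
modified piece is a disk along whose boundary $\lambda$ vanishes.

\item[(S2)] Adding a zigzag to an arc changes by $\pm2$ the Maslov index of a
loop that runs once over its band. Either sign can be achieved, and neither the
homotopy class of the arc nor orientability is affected.

\item[(S3)] Suppose that an arc joins a link to a split unknot with $\tb=-1$,
and crosses the splitting sphere once. Then surgery gives the Legendrian
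connected sum with this unknot, which is Legendrian isotopic to the link
\cite{EH03,Dim16}.

\item[(S4)] Surgery on $S_+S_-\Leg$ along a short arc gives the split union of
$\Leg$ and a small unknot with $\tb=-1$.
\end{enumerate}

To see (S4), place the two-cusped front of the unknot just above a strand of
$\Leg$, and undo a pinch between this strand and the lower strand of the unknot.
The resulting strand has two upward cusps followed by two downward cusps.

\subsection{Fundamental groups}

For a link $\Leg$ and a cobordism $L$, write
\[
  \pi(\Leg)=\pi_1(\R^3\setminus\Leg),\qquad \pi(L)=\pi_1(W\setminus L).
\]
Let $F$ be a surgery cobordism from $\Leg$ to $\Leg'$. Let $N$ be a closed
regular neighborhood of the union of $\Leg$ and the arcs, with
$F\subset\R\times N$, and put $V=\R^3\setminus N$. The following is the usual
description of a band attachment.

\begin{lemma}\label{lem:band}
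The maps $\pi_1(V)\to\pi(\Leg)$ and $\pi_1(V)\to\pi(\Leg')$ are surjective. If
$K$ and $K'$ are their kernels, then $\pi(F)=\pi_1(V)/KK'$. The group $\pi(F)$
is obtained from $\pi(\Leg)$ by identifying, for each arc, the meridians at its
two endpoints, transported along the arc. The same holds for $\pi(\Leg')$, with
the dual arcs.
\end{lemma}

\begin{proof}
Up to homotopy, each of the two link complements is obtained from $V$ by adding
one $2$-cell for each band. The space $W\setminus F$ is their union along $V$.
Now apply van Kampen's theorem. The cell added for one end is attached along the
product of one meridian and the inverse of the other for the opposite end.
\end{proof}

By choosing the homotopy class of an arc, we can thus impose any relation
$x'=gxg^{-1}$, where $x$ and $x'$ are meridians and $g\in\pi(\Leg)$. The group
of a birth or of a trace is the group of its positive end. Hence the group of
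the positive end surjects onto $\pi(L)$ for every decomposable $L$.

\section{Lagrangian tubes}\label{sec:tubes}

Throughout this section, we fix the following data:
\begin{itemize}
\item a surgery cobordism $F$ from $\Leg_0$ to $\Leg_1$, with $N$ and $V$ as
above;
\item a round ball $D\subset V$ centered at the origin, and a Legendrian unknot
$O\subset D$ with $\tb=-1$; and
\item an arc $a$ from $D$ to a point of $\Leg_0$, disjoint from the regions
where surgery is performed.
\end{itemize}
We base fundamental groups in $D$, and write $G=\pi(F)$. Let $m\in\pi(\Leg_0)$
be the meridian determined by $a$. Elements of $\pi(\Leg_0)$ and their images in
$G$ will have the same names.

\subsection{Dragging an unknot}

For $p=(p_1,p_2,p_3)\in\R^3$ and $\varepsilon>0$, the maps
\[
  \tau_p(x,y,z)=(x+p_1,\ y+p_2,\ z+p_3+p_2x),\qquad
  \delta_\varepsilon(x,y,z)=(\varepsilon x,\ \varepsilon y,\ \varepsilon^2z)
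\]
are contactomorphisms. They preserve the frame
$(\partial_x+y\partial_z,\partial_y)$ of $\xistd$ up to a common positive
factor.

Let $V'$ be an open set containing $D$, and let $\gamma$ be a loop in $V'$ based
at the origin. We \emph{drag $O$ along $\gamma$} by shrinking it to
$\delta_\varepsilon(O)$, moving it through the knots
$\tau_{\gamma(s)}\delta_\varepsilon(O)$, and expanding it again. For small
$\varepsilon$, this is a loop of Legendrian knots in $V'$. Its homotopy class
depends only on $[\gamma]\in\pi_1(V')$, because any homotopy of $\gamma$ is
compact and so stays in $V'$ when thickened slightly. Products of loops go to
products. The tangent lines of the knot do not rotate with respect to the frame
above, so dragging contributes nothing to the Maslov index of a path along the
trace.

For $w\in\pi(\Leg_0)$, let $T_w$ be the trace of dragging $O$ along $w$ in
$\R^3\setminus\Leg_0$. Define
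\[
  P_w=\bigl((\R\times\Leg_0)\sqcup T_w\bigr)\ \text{ followed by }\
  \bigl(F\sqcup(\R\times O)\bigr).
\]
This is a decomposable cobordism from $\Leg_0\sqcup O$ to $\Leg_1\sqcup O$. Fix
a movie for each generator of $\pi(\Leg_0)$ in a finite generating set. By
Lemma~\ref{lem:trace}, a movie of $P_w$ can then be written down from any word
for $w$.

\subsection{Straightening a tube}

The next proposition is the source of all our Hamiltonian isotopies.

\begin{proposition}\label{prop:straighten}
If $w=1$ in $G$, then there is a normalized isotopy from $P_w$ to
$P_1=F\sqcup(\R\times O)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:band}, $w$ is the image of some $v\in\pi_1(V)$, and $v\in KK'$.
Multiplying $v$ by an element of $K$ does not change its image in
$\pi(\Leg_0)$, so we may assume that $v\in K'$. Let $T'\subset\R\times V$ be the
trace of dragging $O$ along $v$ inside $V$. We keep $F$ fixed and move the tube
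in three steps.

First, Lemma~\ref{lem:trace} gives a normalized isotopy from $T_w$ to $T'$ in
$\R\times(\R^3\setminus\Leg_0)$. Translate it downward until it takes place
where $F$ is the cylinder over $\Leg_0$. It is then disjoint from $F$.

Second, translate $T'$ upward. It stays in $\R\times V$, which is disjoint from
$F\subset\R\times N$.

Third, $v$ is trivial in $\pi(\Leg_1)$. So Lemma~\ref{lem:trace} gives a
normalized isotopy from $T'$ to $\R\times O$ in
$\R\times(\R^3\setminus\Leg_1)$. If the translation in the second step is large
enough, this takes place where $F$ is the cylinder over $\Leg_1$.
\end{proof}

Let $o_-$ and $o$ be the meridians of $O$ at the negative and positive ends of
$P_w$.

\begin{lemma}\label{lem:Pw}
We have $\pi(P_w)=G*\langle o\rangle$. The map to this group from
$\pi(\Leg_0\sqcup O)=\pi(\Leg_0)*\langle o_-\rangle$ is the quotient map on the
first factor, and sends $o_-$ to $wow^{-1}$.
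\end{lemma}

\begin{proof}
The complement of $(\R\times\Leg_0)\sqcup T_w$ is a product. Its two ends are
identified by the diffeomorphism that slides a ball containing $O$ around $w$.
This fixes the first free factor and conjugates the meridian of $O$ by
$w^{\pm1}$; we fix the direction of travel so that the sign is as stated. Then
$F$ imposes its relations, by Lemma~\ref{lem:band}.
\end{proof}

\subsection{Closing up the tube}

Let $E$ be the following cobordism from $S_+S_-\Leg_0$ to $\Leg_0\sqcup O$, where
the stabilizations are made at the endpoint of $a$. Split off an unknot as in
(S4), and then move it along $a$ into $D$, to the position $O$. Let $M$ be the
surgery cobordism on $\Leg_1\sqcup O$ along $a$, extended inside $D$ to reach
$O$. Define
\[
  L_w=E\ \text{ followed by }\ P_w\ \text{ followed by }\ M.
\]
We also allow $E$ to be preceded by births. We allow $M$ to be followed by
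traces, and by surgeries whose relations already hold in $G$. These extra pieces
must not depend on $w$, and we regard them as parts of $E$ and $M$. Let $\Leg_+$
be the positive end of $L_w$.

\begin{lemma}\label{lem:Lw}
There is a surjection $\pi(\Leg_+)\to G$, independent of $w$, such that the map
$\pi(\Leg_+)\to\pi(L_w)$ is its composite with the quotient map
\[
  G\longrightarrow G/\ncl{[w,m]}=\pi(L_w).
\]
\end{lemma}

\begin{proof}
The band of $M$ runs along $a$, and so imposes $o=m$. Thus the part of $L_w$
above $T_w$ has group $G$. This part does not depend on $w$, and $\pi(\Leg_+)$
surjects onto its group. The dual band of $E$ also runs along $a$, and imposes
$o_-=m$. By Lemma~\ref{lem:Pw}, this is the relation $wmw^{-1}=m$.
\end{proof}

\begin{proposition}\label{prop:reverse}
For every $w$, the cobordisms $L_w$ and $L_{w^{-1}}$ are smoothly isotopic.
\end{proposition}

\begin{proof}
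Remove the tube from $L_w$, and cap the two copies of $O$ in $E$ and in $M$ with
small smooth disks. The result is a smooth surface $\widehat F$ that does not
depend on $w$. A small spanning disk for $O$ sweeps out a $1$-handle, and $L_w$
is obtained from $\widehat F$ by oriented surgery along this handle.

The isotopy class of such a surgery depends only on the homotopy class of the
unoriented core of the handle, with its endpoints free to slide on $\widehat F$
\cite{Boy88}. This is because homotopic arcs in a $4$-manifold are isotopic, and
the space of oriented $2$-planes in $\R^3$ is simply connected.

Let $b$ be the arc on $\widehat F$ that runs from the lower foot of the handle
along the band of $E$, then vertically, and then along the band of $M$ to the
upper foot. Both bands follow $a$. So after sliding the lower foot along $b$,
and rotating the ends of the core about $\widehat F$, the core becomes the loop
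$w$, up to orientation, with both ends in a small disk of $\widehat F$.
Exchanging the two ends inside this disk turns $w$ into $w^{-1}$.
\end{proof}

\section{Groups}\label{sec:groups}

Write $H=\langle h_1,\dots,h_n\mid r_1,\dots,r_l\rangle$, and let
$\Gamma=H*\langle c\rangle$, where $c$ has infinite order. For a word $u$ in the
$h_i$, put $z_u=[u,c]$. If $u\neq1$ in $H$, then the normal form for free
products shows that $z_u$ has infinite order in $\Gamma$ and does not commute
with $c$.

Suppose that $\pi$ is a group generated by conjugates $x_i=g_img_i^{-1}$, for
$1\leq i\leq k$, of an element $m=x_1$. Suppose that $\theta\colon\pi\to Q$ is a
surjection onto a group that contains $\Gamma$. Choose words in the $x_i$ that
lift $h_1,\dots,h_n$ and $c$. By substitution, we regard $u$, $z_u$, and the
relators $r_j$ as words in the $x_i$. Define
\begin{equation}\label{eq:G}
  G=\pi\big/\ncl{\,[x_i,r_j]:1\leq i\leq k,\ 1\leq j\leq l\,}.
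\end{equation}
Since $\theta(r_j)=1$, the map $\theta$ descends to $G$.

\begin{lemma}\label{lem:algebra}
If $u=1$ in $H$, then $z_u=1$ in $G$. Moreover, no algorithm that halts on all
words $w$ in the $x_i$ accepts every $w$ that is trivial in $G$ and rejects
every $w$ with $[w,m]\neq1$ in $G$.
\end{lemma}

\begin{proof}
The $r_j$ are central in $G$. If $u=1$ in $H$, then $u$ is a product of
conjugates of the $r_j^{\pm1}$, so $u$ is central in $G$ and $z_u=1$. In this
case all $k$ of the words $g_i^{-1}z_ug_i$ are trivial in $G$.

If $u\neq1$ in $H$, then $\theta(z_u)$ is not central in $Q$. Hence $z_u$ fails
to commute with some $x_i$ in $G$, and $g_i^{-1}z_ug_i$ fails to commute with
$m$. So an algorithm as in the statement, applied to these $k$ words, would
solve the word problem in $H$.
\end{proof}

We need two supplies of such groups.

\begin{lemma}\label{lem:knotgroup}
The group $\pi$ of a nontrivial knot has a quotient $Q$ that contains $\Gamma$.
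\end{lemma}

\begin{proof}
By Cooper, Long, and Reid \cite{CLR97}, a compact orientable irreducible
$3$-manifold with nonempty incompressible boundary is either covered by
$T^2\times[0,1]$, or has a finite cover whose group surjects onto a nonabelian
free group. The exterior of a nontrivial knot is of the second kind. By Neumann
\cite{Neu73}, if a subgroup of finite index in $\pi$ surjects onto a nonabelian
free group, then every countable group embeds in a quotient of $\pi$.
\end{proof}

\begin{lemma}\label{lem:special}
There exist words $g_2,\dots,g_k$ in $x_1,\dots,x_k$, and a surjection $\theta$
from
\[
  \pi=\langle x_1,\dots,x_k\mid x_i=g_ix_1g_i^{-1},\ 2\leq i\leq k\rangle
\]
onto a group $Q\supset\Gamma$, such that $\theta(x_1)$ commutes with $\Gamma$.
The lifts of $h_1,\dots,h_n$ and $c$ can be chosen to have exponent sum zero.
\end{lemma}

\begin{proof}
Every countable group embeds in a finitely generated simple group \cite{Hal74}.
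Let $Q$ be such a group containing $\Gamma\times\Z$, and let $y_1$ generate the
factor $\Z$. Since $Q$ is simple and finitely generated, it is generated by
finitely many conjugates $y_1,\dots,y_k$ of $y_1$. Write
$y_i=g_iy_1g_i^{-1}$, with $g_i$ a word in $y_1,\dots,y_k$, and set
$\theta(x_i)=y_i$. (This way of presenting a quotient is familiar from
\cite{Joh80}.) Finally, $Q$ is perfect, so each of its elements lifts to a
product of commutators.
\end{proof}

\section{Undecidability}\label{sec:proofs}

\subsection{A cobordism with prescribed group}\label{ssec:construction}

Take $\pi$ and $\theta$ from Lemma~\ref{lem:special}, with lifts of exponent sum
zero, and define $G$ by \eqref{eq:G}. Let $\Leg_0=U_1\sqcup\dots\sqcup U_k$ be
the unlink whose components have $\tb=-1$, so that $\pi(\Leg_0)$ is free on
meridians $x_1,\dots,x_k$. Choose the arc $a$ so that $m=x_1$. The relations of
$G$ are
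\begin{equation}\label{eq:relations}
  x_i=g_ix_1g_i^{-1}\quad(2\leq i\leq k),\qquad\quad x_i=r_jx_ir_j^{-1}.
\end{equation}
Choose one arc for each relation, and let $F$ be the surgery cobordism. Then
$\pi(F)=G$ by Lemma~\ref{lem:band}. The bands of the first kind join the
components of $\Leg_0$ in a tree, so $F$ is connected. We let $E$ begin with the
births of $U_2,\dots,U_k$, so that the negative end of $L_w$ is
$\Leg_-=S_+S_-U_1$.

We now extend $M$ so that its positive end is a knot. Suppose that the positive
end is disconnected, and consider the connected surface lying above $T_w$.
Choose a path in it between two components of the positive end, and push the
path off the surface. The group of the positive end surjects onto $G$. So the
push-off is homotopic in the complement, relative to its endpoints, to an arc in
the positive end. Perform surgery along this arc. Its relation already holds in
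$G$, and the number of components drops by one. Repeat until the positive end is
a knot $\Leg_+$.

The group $\pi_1(L_w)$ is generated by the following loops, joined to a base
point:
\begin{enumerate}
\item the negative end $\Leg_-$, and a copy of $O$ on the tube;
\item for each band of the second kind in \eqref{eq:relations}, the loop formed
by its core and an arc of $U_i$;
\item for each band just added to $M$, the loop formed by its core and the
chosen path; and
\item the loop $\ell$ that goes up the tube and returns along the arc $b$ from
the proof of Proposition~\ref{prop:reverse}.
\end{enumerate}
The loops in (1) have Maslov index $0$, since both knots have $r=0$. As we
attach the bands, we use (S2) to arrange that the loops in (2) and (3) have
Maslov index $0$. By adding zigzags to the arc of $M$ that follows $a$, we
arrange that $\mu(\ell)=2$. Since dragging does not contribute to Maslov
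indices, these values hold for every $w$.

\subsection{Smoothly isotopic cobordisms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With the choices of Section~\ref{ssec:construction}, write $z=z_u$ and put
\[
  L^+_u=L_z,\qquad L^-_u=L_{z^{-1}}.
\]
Their movies can be written down from $u$, and they are smoothly isotopic by
Proposition~\ref{prop:reverse}. If $u=1$ in $H$, then $z=1$ in $G$ by
Lemma~\ref{lem:algebra}. By Proposition~\ref{prop:straighten}, both cobordisms
are then Hamiltonian isotopic to $L_1$.

Now suppose that $u\neq1$ in $H$. Since $\theta(z)\in\Gamma$ commutes with
$\theta(m)$, Lemma~\ref{lem:Lw} shows that the fixed homomorphism
$\pi(\Leg_+)\to G\to Q$ factors uniquely through each of $\pi(L^+_u)$ and
$\pi(L^-_u)$.

Fix a base point high on the positive end. A based loop on $L^\pm_u$ has a
push-off into the complement that has linking number zero with $L^\pm_u$, and
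this push-off is unique up to homotopy in the normal circle bundle. Taking its
image in $Q$ defines homomorphisms
\[
  \rho^\pm\colon\pi_1(L^\pm_u)\longrightarrow Q.
\]
We evaluate them on the generators of Section~\ref{ssec:construction}.

The push-offs of the loops in (1) are longitudes of split unknots, and are
null-homotopic. A loop in (2) has a push-off conjugate to $r_j^{\pm1}$. This
push-off has linking number zero because $r_j$ has exponent sum zero, and
$\theta(r_j)=1$. A loop in (3) has a null-homotopic push-off by construction.
Finally, $z$ has exponent sum zero, so the push-off of $\ell$ is the loop along
which $O$ was dragged, carried to the base point by a path that does not depend
on that loop. Thus $\rho^\pm(\ell)=y^{\pm1}$, where $y$ is conjugate to
$\theta(z)$ or its inverse. Comparing with the Maslov indices of the generators,
we obtain
\begin{equation}\label{eq:rho}
  \rho^\pm(\gamma)=y^{\pm\mu(\gamma)/2}
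  \qquad\text{for all }\gamma\in\pi_1(L^\pm_u).
\end{equation}

Suppose that there is a Lagrangian isotopy from $L^+_u$ to $L^-_u$. It extends
to a compactly supported smooth isotopy of $W$; let $\psi$ be its final map.
Then $\psi\colon L^+_u\to L^-_u$ preserves the Maslov class. Moreover, $\psi$ is
the identity for $t\gg0$, and $\pi(\Leg_+)$ surjects onto both complement
groups. So $\psi$ commutes with the homomorphisms to $Q$, and
$\rho^-\circ\psi_*=\rho^+$. By \eqref{eq:rho},
\[
  y=\rho^+(\ell)=\rho^-(\psi_*\ell)=y^{-\mu(\psi_*\ell)/2}=y^{-1}.
\]
This is impossible, because $\theta(z)$ has infinite order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:invariants}]
If $I_n(L^+_u)\neq I_n(L^-_u)$ for some $n$, then $u\neq1$ in $H$. If this test
detected all but finitely many nontrivial words, then the nontrivial words could
be enumerated. The trivial words can always be enumerated, so the word problem
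in $H$ would be solvable.
\end{proof}

\subsection{Other ends}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Let $\pi=\pi(\Leg)$, generated by meridians $x_1=m,x_2,\dots,x_k$. Take $Q$ from
Lemma~\ref{lem:knotgroup}, define $G$ by \eqref{eq:G}, and let $g>kl$. Put
$\Leg_0=(S_+S_-)^{g-1}\Leg$, with the pairs of zigzags in disjoint small balls,
so that $\pi(\Leg_0)=\pi$.

For each pair of zigzags, choose two arcs. The first is the short arc of (S4),
which splits off an unknot. Its relation is trivial, since it lies in a ball
that meets $\Leg_0$ in an unknotted arc. The second joins this unknot back to
the knot. We take it to cross the splitting sphere once and to avoid the other
small unknots. It can still be given any homotopy class, so it can impose any
one of the relations $[x_i,r_j]=1$, or the trivial relation. We can therefore
choose the arcs so that the surgery cobordism $F$ has $\pi(F)=G$.

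By (S3), the positive end of $F$ is Legendrian isotopic to $\Leg$, and so is the
positive end of $M$. Extend $M$ by the trace of such an isotopy. Then $L_w$ is a
decomposable cobordism from $(S_+S_-)^g\Leg$ to $\Leg$ with $2g$ pinches and no
births, so it has genus $g$. Let $L=L_1$.

If $w=1$ in $G$, then $L_w$ is Hamiltonian isotopic to $L$ by
Proposition~\ref{prop:straighten}. If $[w,m]\neq1$ in $G$, then by
Lemma~\ref{lem:Lw} the maps from $\pi(\Leg)$ to $\pi(L_w)$ and to $\pi(L)$ have
different kernels, so $L_w$ is not smoothly isotopic to $L$. The theorem now
follows from Lemma~\ref{lem:algebra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fillable}]
Use $F$ and $M$ from Section~\ref{ssec:construction}, but replace $E$ by the
births of $U_2,\dots,U_k$ alone. This gives connected cobordisms $L'_w$ from
$\Leg_-=U_1\sqcup O$ to $\Leg_+$. Let $L=L'_1$. If $w=1$ in $G$, then $L'_w$ is
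Hamiltonian isotopic to $L$ by Proposition~\ref{prop:straighten}.

In general, Lemma~\ref{lem:Pw} and the relation $o=m$ give $\pi(L'_w)=G$, and
show that the element $o_-m^{-1}\in\pi(\Leg_-)$ maps to $wmw^{-1}m^{-1}$. So if
$[w,m]\neq1$ in $G$, this element dies in $\pi(L)$ but not in $\pi(L'_w)$, and
the two cobordisms are not smoothly isotopic. Apply Lemma~\ref{lem:algebra}.

The standard disks fill $\Leg_-$, and their concatenation with $L$ fills
$\Leg_+$. A knot with an exact filling has maximal Thurston--Bennequin number
\cite{Cha10}, as does each component of $\Leg_-$.
\end{proof}

\subsection{Concordances in a complement}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take $F$ from Section~\ref{ssec:construction}, and let
$L=P_1=F\sqcup(\R\times O)$. Choose a Legendrian knot $\eta\subset V\setminus O$
whose class in $\pi(L)=G*\langle o\rangle$ is $mo$. Then $\R\times\eta$ is
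disjoint from $L$.

For each generator $x_i$, fix a contact isotopy supported in
$\R^3\setminus\Leg_0$ that drags $O$ along $x_i$. Composing these according to a
word $w$ gives a contact isotopy $\varphi_s$ that drags $O$ along $w$. Put
$\eta_w=\varphi_1^{-1}(\eta)$. A front for $\eta_w$ can be computed by carrying
$\eta$ backward through the movie of this loop.

Let $\Phi$ be the symplectomorphism used to define the trace $T_w$. The surface
$\Phi(\R\times\eta_w)$, followed by $\R\times\eta$, is a normalized concordance
from $\eta_w$ to $\eta$ that is disjoint from $P_w$. If $w=1$ in $G$, then
Proposition~\ref{prop:straighten} gives a compactly supported Hamiltonian
isotopy taking $P_w$ to $L$. It takes this concordance to an exact Lagrangian
concordance from $\eta_w$ to $\eta$ that is disjoint from $L$.

Conversely, suppose that such a concordance exists. Then $\eta_w$ and $\eta$ are
freely homotopic in $W\setminus L$. By Lemma~\ref{lem:Pw}, the class of $\eta_w$
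in $\pi(L)$ is conjugate to $m\,w^{-1}ow$, and hence to $(wmw^{-1})\,o$. In the
free product $G*\langle o\rangle$, this is conjugate to $mo$ only if
$wmw^{-1}=m$. Apply Lemma~\ref{lem:algebra} once more.
\end{proof}

\begin{thebibliography}{JPSWW}

\bibitem[BLW22]{BLW22}
J.~A. Baldwin, T.~Lidman, and C.-M.~M. Wong, \emph{Lagrangian cobordisms and
Legendrian invariants in knot Floer homology}, Michigan Math. J. \textbf{71}
(2022).

\bibitem[Boo59]{Boo59}
W.~W. Boone, \emph{The word problem}, Ann. of Math. \textbf{70} (1959).

\bibitem[BST15]{BST15}
F.~Bourgeois, J.~M. Sabloff, and L.~Traynor, \emph{Lagrangian cobordisms via
generating families: construction and geography}, Algebr. Geom. Topol.
\textbf{15} (2015).

\bibitem[Boy88]{Boy88}
J.~Boyle, \emph{Classifying $1$-handles attached to knotted surfaces}, Trans.
Amer. Math. Soc. \textbf{306} (1988).

\bibitem[CG22]{CG22}
R.~Casals and H.~Gao, \emph{Infinitely many Lagrangian fillings}, Ann. of Math.
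\textbf{195} (2022).

\bibitem[Cha10]{Cha10}
B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom.
Topol. \textbf{10} (2010).

\bibitem[CLR97]{CLR97}
D.~Cooper, D.~D. Long, and A.~W. Reid, \emph{Essential closed surfaces in
bounded $3$-manifolds}, J. Amer. Math. Soc. \textbf{10} (1997).

\bibitem[Dim16]{Dim16}
G.~Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact
homology}, J. Symplectic Geom. \textbf{14} (2016).

\bibitem[DG24]{DG24}
G.~Dimitroglou Rizell and R.~Golovko, \emph{Instability of Legendrian
knottedness, and non-regular Lagrangian concordances of knots},
arXiv:2409.00290.

\bibitem[DP23]{DP23}
I.~Dynnikov and M.~Prasolov, \emph{An algorithm for comparing Legendrian knots},
preprint, 2023.

\bibitem[EHK16]{EHK16}
T.~Ekholm, K.~Honda, and T.~K\'alm\'an, \emph{Legendrian knots and exact
Lagrangian cobordisms}, J. Eur. Math. Soc. \textbf{18} (2016).

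\bibitem[EG98]{EG98}
Y.~Eliashberg and M.~Gromov, \emph{Lagrangian intersection theory:
finite-dimensional approach}, Amer. Math. Soc. Transl. Ser.~2 \textbf{186}
(1998).

\bibitem[EH03]{EH03}
J.~B. Etnyre and K.~Honda, \emph{On connected sums and Legendrian knots}, Adv.
Math. \textbf{179} (2003).

\bibitem[Gol26]{Gol26}
R.~Golovko, \emph{Non-decomposable Lagrangian endoconcordances and Khovanov
homology}, arXiv:2608.27316.

\bibitem[GGS10]{GGS10}
F.~Gonz\'alez-Acu\~na, C.~McA. Gordon, and J.~Simon, \emph{Unsolvable problems
about higher-dimensional knots and related groups}, Enseign. Math. \textbf{56}
(2010).

\bibitem[Hal74]{Hal74}
P.~Hall, \emph{On the embedding of a group in a join of given groups},
J. Austral. Math. Soc. \textbf{17} (1974).

\bibitem[Joh80]{Joh80}
D.~Johnson, \emph{Homomorphs of knot groups}, Proc. Amer. Math. Soc.
\textbf{78} (1980).

\bibitem[JPSWW]{JPSWW}
M.~Jubeir, I.~Petkova, N.~Schwartz, Z.~Winkeler, and C.-M.~M. Wong,
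\emph{Spectral GRID invariants and Lagrangian cobordisms}, arXiv:2303.16130.

\bibitem[K\'al05]{Kal05}
T.~K\'alm\'an, \emph{Contact homology and one parameter families of Legendrian
knots}, Geom. Topol. \textbf{9} (2005).

\bibitem[MR26]{MR26}
C.~Manolescu and N.~Rozenblyum, \emph{Undecidability problems for semifree DG
algebras}, arXiv:2605.08122.

\bibitem[McL11]{McL11}
M.~McLean, \emph{Computability and the growth rate of symplectic homology},
arXiv:1109.4466.

\bibitem[Neu73]{Neu73}
P.~M. Neumann, \emph{The SQ-universality of some finitely presented groups},
J. Austral. Math. Soc. \textbf{16} (1973).

\bibitem[Nov55]{Nov55}
P.~S. Novikov, \emph{On the algorithmic unsolvability of the word problem in
group theory}, Trudy Mat. Inst. Steklov. \textbf{44} (1955).

\bibitem[Sei08]{Sei08}
P.~Seidel, \emph{A biased view of symplectic cohomology}, Current Developments
in Mathematics 2006, Int. Press, 2008.

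\end{thebibliography}

\end{document}
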